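\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ks}{ks}

\begin{document}
\title{Euclidean good covers of non-triangulable four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Classical constructions give every smooth or piecewise linear $n$-manifold an open cover whose non-empty finite intersections are all homeomorphic to $\R^n$. We prove that every closed simply connected topological $4$-manifold has arbitrarily fine covers of this kind. This includes Freedman's $E_8$ manifold, so the Kirby--Siebenmann invariant is not an obstruction. More generally, such covers exist on every closed $4$-manifold which is smoothable outside finitely many disjoint compact contractible submanifolds. In particular they exist on every closed connected $4$-manifold after stabilization by copies of $S^2\times S^2$.
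\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a topological $n$-manifold, Hausdorff and second countable. An open cover of $M$ is \textbf{good} if every non-empty intersection of finitely many of its members is contractible. We call it a \textbf{Euclidean good cover} if every such intersection is homeomorphic to $\R^n$. This is the topological form of the definition of Bott and Tu \cite[\S5]{BT}. We say that $M$ has \textbf{arbitrarily fine} Euclidean good covers if every open cover is refined by one.

Good covers of smooth manifolds go back to Weil \cite{We}. Euclidean ones are provided by geodesically convex sets in the smooth case, and by open stars of vertices in the piecewise linear case. Neither construction is available on a general topological manifold, and the existence of good covers in that setting has been posed as an open question \cite{MO}; see \cite{nLab} for the two versions of the definition. Manifolds of dimension at most three are smoothable, and so are connected non-compact $4$-manifolds \cite{Qu}. The problem therefore first arises for closed $4$-manifolds. The basic test case is Freedman's $E_8$ manifold \cite{Fr}, which has non-zero Kirby--Siebenmann invariant and is not homeomorphic to a polyhedron. Osborne and Stern \cite{OS} covered topological manifolds by open cells with some control on the connectivity of the intersections, but in dimension four their theorem gives at most connected intersections.

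We solve the problem, in its Euclidean form, for all simply connected $4$-manifolds. More generally (Theorem \ref{thm:C}):
\begin{quote}
\emph{If $N$ is a closed connected smooth $4$-manifold and $Y$ is a closed simply connected topological $4$-manifold, then $N\#Y$ has arbitrarily fine finite Euclidean good covers.}
\end{quote}
This is deduced from Theorem \ref{thm:B}, which gives a finite Euclidean good cover of every closed $4$-manifold of the form
\[
M=W\cup\Delta_1\cup\dots\cup\Delta_s ,
\]
where $W$ is smooth and the $\Delta_i$ are compact contractible manifolds capping off its boundary components. We do not settle the question for closed $4$-manifolds without such a decomposition.

For these manifolds, contractible intersections are easy to obtain: collapse each $\Delta_i$ to a point and pull back the open stars of the resulting polyhedron. However, the star of the $i$-th cone point pulls back to a copy of $\Int\Delta_i$, whose fundamental group at infinity is $\pi_1(\partial\Delta_i)$. If $M$ is not smoothable, one of these groups is non-trivial, and subdividing does not change it. The work lies in replacing $\Int\Delta_i$ by Euclidean spaces with Euclidean intersections, in a way that can be continued across $\partial\Delta_i$.

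The closest earlier work concerns splittings of contractible open manifolds. Gabai \cite{Ga} proved that the Whitehead manifold is a union of two copies of $\R^3$ meeting in a copy of $\R^3$, and Garity, Repov\v{s} and Wright \cite{GRW} found uncountably many contractible $3$-manifolds with and without this property. Work of Ancel and Guilbault \cite{AG} gives the analogous splitting for the interior of any compact contractible manifold of dimension at least five. Sparks \cite{Sp} discusses this result and constructs families of examples in dimension four. From Gabai we take the idea of removing disjoint Cantor families of planes which have Euclidean complements. The idea of killing a fundamental group in infinitely many steps, each of which creates new generators, goes back to Casson \cite{Ca}. Our construction applies to every compact contractible $4$-manifold, and it controls where the removed sets accumulate on the boundary.

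Here is the plan of the paper.

Section 2 lists the results on $4$-manifolds that we quote. In Section 3 we introduce coloured systems of handles in a smooth $4$-manifold bounded by a homology sphere.

Section 4 contains the main construction. It replaces a system of handles by a new one, in whose complement the old meridians are null-homotopic. In Section 5 we iterate the construction and study the limit.

Sections 6, 7 and 8 prove the main results. Theorem A decomposes the interior of a compact contractible $4$-manifold. Theorem B joins this decomposition to a triangulation of $W$. Theorem C treats connected sums, and is followed by applications to other fundamental groups.

\section{Topological four-manifolds}

A \textbf{neighbourhood of infinity} in a non-compact manifold $O$ is a subset whose complement has compact closure. We say that $O$ is \textbf{simply connected at infinity} if every neighbourhood of infinity $U$ contains a path connected one whose loops are null-homotopic in $U$.

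\begin{fact}[{\cite[Corollary 1.2]{Fr}}]\label{fact:R4}
A contractible topological $4$-manifold without boundary which is simply connected at infinity is homeomorphic to $\R^4$.
\end{fact}

\begin{fact}[{\cite[Theorem 1.12]{Fr}, \cite[\S11.9]{FQ}}]\label{fact:end}
Let $O$ be a non-compact smooth $4$-manifold without boundary. Suppose that $O$ is simply connected, is simply connected at infinity, and has finitely generated homology. Then some closed neighbourhood of infinity in $O$ is homeomorphic to $S^3\times[0,\infty)$.
\end{fact}

\begin{fact}[{\cite{Fr}, \cite[\S11.1]{FQ}}]\label{fact:unique}
Two compact contractible topological $4$-manifolds with homeomorphic boundaries are homeomorphic.
\end{fact}

By a \textbf{$2$-handlebody} we mean a smooth manifold obtained from $B^4$ by attaching finitely many $2$-handles. It is simply connected.

\begin{fact}[\cite{Li,Wa}]\label{fact:LW}
Every closed connected orientable $3$-manifold is the boundary of a $2$-handlebody.
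\end{fact}

The last two facts are needed only in Section 8. The first is the form in which the classification theorem produces its manifolds, for either value of the Kirby--Siebenmann invariant $\ks$.

\begin{fact}[{\cite[Theorem 1.5 and its proof]{Fr}, \cite{Qu}}]\label{fact:classification}
Every closed simply connected topological $4$-manifold is the union of a $2$-handlebody and a compact contractible manifold along their common boundary.
\end{fact}

\begin{fact}[{\cite[\S\S8.6, 10.1, 10.2]{FQ}; see also \cite{FNOP}}]\label{fact:stable}
A closed connected $4$-manifold with $\ks=0$ becomes smoothable after connected sum with finitely many copies of $S^2\times S^2$. The invariant $\ks\in\mathbb Z/2$ is additive under connected sum and $\ks(E_8)=1$. The manifold $E_8\#(-E_8)$ is homeomorphic to the connected sum of eight copies of $S^2\times S^2$.
\end{fact}

\section{Systems of handles}

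In Sections 3, 4 and 5 we make the following assumption.

\begin{assumption}\label{assu:Z}
$Z$ is a $2$-handlebody whose boundary $\Sigma$ is an integral homology sphere.
\end{assumption}

Thus $\pi_1(\Sigma)$ is finitely generated and perfect. Identify $\Sigma$ with $\Sigma\times\{0\}$ and put
\[
Z_t=Z\cup\bigl(\Sigma\times[0,t]\bigr),\qquad Z_\infty=Z\cup\bigl(\Sigma\times[0,\infty)\bigr).
\]
We regard $D^2$ as the unit disc in $\mathbb C$.

\begin{defn}
A \textbf{handle} in $Z_t$ is a smooth embedding $h:D^2\times D^2\to Z_t$, transverse to the boundary, with $h^{-1}(\partial Z_t)=S^1\times D^2$. Its \textbf{core} is $h(D^2\times\{0\})$ and its \textbf{transverse disc} is $h(\{0\}\times D^2)$. The boundary $\mu_h$ of the transverse disc is the \textbf{meridian}. The curve $\lambda_h=h(S^1\times\{1\})$, regarded as a curve in $\Sigma$, is the \textbf{longitude}.

A \textbf{system} in $Z_t$ is a finite family $\cH$ of handles with pairwise disjoint images. It is \textbf{full} if its longitudes normally generate $\pi_1(\Sigma)$. We write $|\cH|$ for the union of the images and put
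\[
P(\cH)=|\cH|\cup\bigl(\Sigma\times[t,\infty)\bigr),\qquad
X(\cH)=Z_t\setminus\bigcup_{h\in\cH}h(D^2\times\Int D^2).
\]
\end{defn}

Note that $P(\cH)$ is closed in $Z_\infty$, and that the compact set $X(\cH)$ is the complement of its interior.

\begin{lem}\label{lem:handles}
Let $\cH$ be a system in $Z_t$.
\begin{enumerate}
\item If $\cH$ is full, then $P(\cH)\cap Z_u$ is simply connected for all $u>t$.
\item Let $Q\subseteq Z_t$ be a compact simply connected $4$-dimensional submanifold which is a neighbourhood of $|\cH|$ in $Z_t$. Then $Q\cap X(\cH)$ is connected, and its fundamental group is normally generated by the meridians of $\cH$.
\item $H_*(Z_t,X(\cH))$ is concentrated in degree two, where it is free on the transverse discs. The coordinates of a class are its intersection numbers with the cores.
\end{enumerate}
\end{lem}

\begin{proof}
The space in (1) is obtained from $\Sigma\times[t,u]$ by attaching $2$-handles along curves parallel to the longitudes. Exchanging the two factors of $D^2\times D^2$, we see that $Q$ is obtained from $Q\cap X(\cH)$, and $Z_t$ from $X(\cH)$, by attaching $2$-handles along the meridians. The statements follow from van Kampen's theorem and excision.
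\end{proof}

\begin{defn}
Let $b_1,\dots,b_m$ be smooth closed $3$-balls in $\Sigma$. An \textbf{admissible system} in $Z_t$ is a system with a partition $\cH=\cH_1\sqcup\dots\sqcup\cH_m$ such that, for each $k$, the system $\cH_k$ is full and $|\cH_k|$ is disjoint from $b_k\times[0,\infty)$. The handles in $\cH_k$ are said to have \textbf{colour} $k$.
\end{defn}

\begin{lem}\label{lem:start}
There are balls $b_1,\dots,b_m$, with $m\geq2$, whose interiors cover $\Sigma$ and for which $Z_0$ contains an admissible system.
\end{lem}

\begin{proof}
Let $\mathcal G$ be a system of tubular neighbourhoods of the cocores of the $2$-handles of $Z$. Removing an open ball from $Z$ leaves a simply connected manifold, which is obtained from a collar of $\Sigma$ by attaching $2$-handles along the boundaries of these cocores. Hence $\mathcal G$ is full.

Choose disjoint closed round discs $e,e'\subseteq\Int D^2$. The compact sets $T=\bigcup_{h\in\mathcal G}h(S^1\times e)$ and $T'=\bigcup_{h\in\mathcal G}h(S^1\times e')$ are disjoint. So we can cover $\Sigma$ by the interiors of balls $b_1,\dots,b_m$, each of which misses $T$ or $T'$. Necessarily $m\geq 2$. Choose pairwise disjoint closed round discs $e_1,\dots,e_m$, with $e_k\subseteq e$ if $b_k$ misses $T$ and $e_k\subseteq e'$ otherwise. Let $\cH_k$ consist of the restrictions to $D^2\times e_k$ of the handles of $\mathcal G$, reparametrized. Its longitudes are parallel to those of $\mathcal G$, so it is full, and it misses $b_k\times[0,\infty)$ by construction.
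\end{proof}

From now on these balls are fixed.

\section{Doubling}

We shall replace each handle by several pairs of parallel copies, and join the two copies in each pair by a band. The band follows a product of conjugates of longitudes. Such a loop can represent any element of $\pi_1(\Sigma)$, which keeps the new system full. On the other hand it is null-homotopic in the complement of the new handles, which makes the two copies cancel there.

\begin{prop}\label{prop:double}
Let $\cH$ be an admissible system in $Z_t$. There is an admissible system $\cH'$ in $Z_{t+1}$ such that, for every colour $k$:
\begin{enumerate}
\item $P(\cH'_k)\subseteq\Int P(\cH_k)$;
\item the meridian of each $h\in\cH_k$ is null-homotopic in
$\bigl(|\cH_k|\cup(\Sigma\times[t,t+1))\bigr)\setminus|\cH'|$;
\item the transverse disc of each $h\in\cH_k$ has intersection number zero with the core of each handle of $\cH'$.
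\end{enumerate}
\end{prop}

In (2) the new handles of \emph{all} colours are removed. The proof occupies the rest of the section. We identify $\Sigma$ with $\Sigma\times\{t\}$, and fix $r\geq1$ such that $\pi_1(\Sigma)$ is generated by $r$ elements.

\subsection*{Parallel copies}
For each $h\in\cH$ consider the oriented disc $C=h(\{1\}\times D^2)\subseteq\Sigma$. Choose disjoint closed discs $C_1,\dots,C_r$ in its interior. In the interior of $C_i$ choose an arc $\alpha_i$ from a point $p_i^+=h(1,z_i^+)$ to a different point $p_i^-=h(1,z_i^-)$. Put
\[
D_i^\pm=h(D^2\times\{z_i^\pm\}),\qquad \lambda_i^\pm=h(S^1\times\{z_i^\pm\}),
\]
and orient both curves as $\lambda_h$. We omit $h$ from the notation. Let $L\subseteq\Sigma$ be the link formed by the curves $\lambda_i^\pm$, for all $i$ and all $h\in\cH$.

\subsection*{The arcs}
Let $h$ have colour $k$ and put $G_k=\Sigma\setminus(b_k\cup L)$. By general position $G_k$ is connected and $\pi_1(G_k)\to\pi_1(\Sigma)$ is onto. The longitudes of $\cH_k$ lie in $G_k$. Let $R_k$ be their normal closure in $\pi_1(G_k)$, at any base point. Since $\cH_k$ is full,
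\begin{equation}\label{eq:onto}
R_k\longrightarrow\pi_1(\Sigma)\quad\text{is onto.}
\end{equation}
Use paths in $C$ to identify the groups $\pi_1(\Sigma,x)$ for $x\in C$, and choose generators $g_1,\dots,g_r$ of this group.

Let $a_i$ be the arc obtained from $\alpha_i$ by deleting two short end segments. By \eqref{eq:onto} there is a path $a_i'$ in $G_k$, with the same endpoints as $a_i$, such that the loop
\[
w_i=a_i'\,a_i^{-1}
\]
represents an element of $R_k$ and maps to $g_i$ in $\pi_1(\Sigma)$. Restoring the end segments turns $a_i'$ into a path $\alpha_i'$ from $p_i^+$ to $p_i^-$. As $\Sigma$ has dimension three, we may assume that the $\alpha_i'$, for all $i$ and $h$, are pairwise disjoint smooth embedded arcs.

\subsection*{The bands}
Widen $\alpha_i'$ to a thin disc $E_i$ which contains it in its interior, coincides with $C$ near $p_i^\pm$, and meets $L$ only in these two points. After inserting a half twist if necessary, $E_i$ has an orientation which agrees with that of $C$ near both points. Thicken it to a box $E_i\times[-1,1]\subseteq\Sigma\setminus b_k$, with $E_i=E_i\times\{0\}$, which meets $L$ exactly in $\{p_i^+,p_i^-\}\times[-1,1]$. We take all the boxes pairwise disjoint. Because of the condition on orientations, $\lambda_i^+$ and $\lambda_i^-$ run through the box in the same direction.

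Consider the band $\beta_i=\alpha_i'\times[-\frac12,\frac12]$. Let $\lambda_i'$ be the curve obtained from $\lambda_i^+\cup\lambda_i^-$ by replacing the two segments $\{p_i^\pm\}\times[-\frac12,\frac12]$ with the two arcs $\alpha_i'\times\{\pm\frac12\}$. It runs forwards along $\lambda_i^+$ and backwards along $\lambda_i^-$, and it is disjoint from $E_i$. Define
\begin{align*}
D_i'={}&D_i^+\cup D_i^-\cup\bigl((\lambda_i^+\cup\lambda_i^-)\times[t,t+\tfrac12]\bigr)\\
&\cup\bigl(\beta_i\times\{t+\tfrac12\}\bigr)\cup\bigl(\lambda_i'\times[t+\tfrac12,t+1]\bigr)\ \subseteq\ Z_{t+1}.
\end{align*}
This is a properly embedded disc with corners, the band sum of $D_i^+$ and $D_i^-$. The discs $D_i'$, for all $i$ and $h$, are pairwise disjoint. Let $D'$ be their union, and give $D_i'$ and $\lambda_i'$ the colour of $h$.

\begin{lem}\label{lem:full}
For each $k$, the curves $\lambda_i'$ of colour $k$ normally generate $\pi_1(\Sigma)$.
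\end{lem}

\begin{proof}
In $\Sigma$ the curve $\lambda_i'$ is homotopic to $\lambda_i^+\alpha_i'(\lambda_i^-)^{-1}(\alpha_i')^{-1}$. The solid torus $h(S^1\times D^2)$ gives $\lambda_i^-\simeq\alpha_i^{-1}\lambda_i^+\alpha_i$. Hence $\lambda_i'$ represents the commutator $\lambda g_i\lambda^{-1}g_i^{-1}$, where $\lambda$ is the class of $\lambda_h$ based in $C$.

Let $\Gamma$ be the quotient of $\pi_1(\Sigma)$ by the normal closure of the new curves of colour $k$. Since the $g_i$ generate, every longitude of $\cH_k$ is central in $\Gamma$. These longitudes normally generate $\Gamma$, so $\Gamma$ is abelian. It is also perfect, and hence trivial.
\end{proof}

\begin{lem}\label{lem:meridian}
If $h$ has colour $k$, then $\mu_h$ is null-homotopic in
\[
\Omega=\bigl(|\cH_k|\cup(\Sigma\times[t,t+1))\bigr)\setminus D'.
\]
\end{lem}

\begin{proof}
The set $\Omega$ contains $\Sigma\setminus L$, at level $t$. For $f\in\cH_k$, the longitude $\lambda_f$ bounds the disc $f(D^2\times\{1\})\subseteq\Omega$. Therefore every element of $R_k$ is null-homotopic in $\Omega$. Applying this to $w_i$, we find that
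\begin{equation}\label{eq:paths}
a_i\simeq a_i'\quad\text{in $\Omega$, relative to the endpoints.}
\end{equation}

Let $x_i^\pm$ be small positively oriented loops around $p_i^\pm$, lying in the part of $C$ which coincides with $E_i$. Base them at the endpoints of $a_i$ by means of the end segments of $\alpha_i$. The twice punctured discs $C_i\setminus L$ and $E_i\setminus L$ provide free homotopies in $\Sigma\setminus L$,
\[
\partial C_i\simeq x_i^+\,a_i\,x_i^-\,a_i^{-1},\qquad
\partial E_i\simeq x_i^+\,a_i'\,x_i^-\,(a_i')^{-1}.
\]
The second formula uses the choice of orientation of $E_i$. By \eqref{eq:paths}, the loops $\partial C_i$ and $\partial E_i$ are freely homotopic in $\Omega$.

Now $\partial E_i$ misses $L$ and all the bands, while $E_i$ misses all the new curves. Hence $\partial E_i$ bounds the disc
\[
\bigl(\partial E_i\times[t,t+\tfrac34]\bigr)\cup\bigl(E_i\times\{t+\tfrac34\}\bigr)\subseteq\Omega .
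\]
So each $\partial C_i$ is null-homotopic in $\Omega$. Since $C\setminus\bigcup_i\Int C_i$ lies in $\Omega$, the same is true of $\partial C$. Finally, $\mu_h$ is homotopic to $\partial C$ in $h(D^2\times S^1)\subseteq\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
Fix a null-homotopy as in Lemma \ref{lem:meridian} for each $h\in\cH$. Their images form a compact set disjoint from $D'$. A disc $D_i'$ of colour $k$ lies in the open set $\Int P(\cH_k)$ and misses the closed set $b_k\times[0,\infty)$. Round the corners of the discs and let $\cH'$ consist of disjoint tubular neighbourhoods of them, so close to $D'$ that these three properties persist. By Lemma \ref{lem:full} the system $\cH'$ is admissible, and (1) and (2) hold.

The transverse disc of $h$ meets only the discs $D_i'$ constructed from $h$. It meets each of them transversely, in the two points $h(0,z_i^\pm)$. These have opposite signs, because $\lambda_i'$ runs along $\lambda_i^+$ and $\lambda_i^-$ in opposite directions. This proves (3).
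\end{proof}

\section{The limit sets}

Start with the system $\cH^0$ of Lemma \ref{lem:start} and apply Proposition \ref{prop:double} repeatedly, to obtain admissible systems $\cH^j$ in $Z_j$ for all integers $j\geq0$. For a non-empty set of colours $\sigma\subseteq\{1,\dots,m\}$ put
\[
\cH^j_\sigma=\bigcup_{k\in\sigma}\cH^j_k,\qquad P^j_\sigma=P(\cH^j_\sigma),\qquad X^j_\sigma=X(\cH^j_\sigma).
\]
Define closed sets $F_k$ and open sets $O_\sigma$ in $Z_\infty$ by
\[
F_k=\bigcap_{j\geq 0}P(\cH^j_k),\qquad O_\sigma=Z_\infty\setminus\bigcup_{k\in\sigma}F_k .
\]

\begin{lem}\label{lem:limit}
The sets $F_k$ are pairwise disjoint, and $F_k$ misses $b_k\times[0,\infty)$. Moreover $X_\sigma^j\subseteq\Int X_\sigma^{j+1}$ and $O_\sigma=\bigcup_jX^j_\sigma$.
\end{lem}

\begin{proof}
Any point lies in $\Int Z_j$ for some $j$, and then it can belong to $F_k$ only if it belongs to $|\cH^j_k|$. The first two assertions now follow from the admissibility of $\cH^j$.

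By Proposition \ref{prop:double}(1) we have $P^{j+1}_\sigma\subseteq\Int P^j_\sigma$. The sets $P(\cH^j_k)$ decrease with $j$ and $\sigma$ is finite, so
\[
\bigcup_{k\in\sigma}F_k=\bigcap_jP^j_\sigma=\bigcap_j\Int P^j_\sigma .
\]
Taking complements gives the remaining assertions.
\end{proof}

\begin{prop}\label{prop:limit}
For every non-empty $\sigma$, the manifold $O_\sigma$ is simply connected and simply connected at infinity. The inclusion $O_\sigma\to Z_\infty$ induces an isomorphism in homology.
\end{prop}

\begin{proof}
Let $T$ be either $Z_\infty$ or one of the sets $P^j_\sigma$. We claim that $T\cap O_\sigma$ is simply connected. Consider integers $l$, with $l>j$ in the second case. The manifold $Q=T\cap Z_l$ is a neighbourhood of $|\cH^l_\sigma|$ in $Z_l$. It is simply connected, by Assumption \ref{assu:Z} in the first case and by Lemma \ref{lem:handles}(1) in the second. By Lemma \ref{lem:handles}(2), the space $T\cap X^l_\sigma$ is connected and its fundamental group is normally generated by the meridians of $\cH^l_\sigma$. By Proposition \ref{prop:double}(2), these meridians are null-homotopic in
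\[
P^l_\sigma\cap X^{l+1}_\sigma\subseteq T\cap X^{l+1}_\sigma .
\]
Thus $\pi_1(T\cap X^l_\sigma)\to\pi_1(T\cap X^{l+1}_\sigma)$ is trivial. By Lemma \ref{lem:limit} every compact subset of $T\cap O_\sigma$ lies in some $T\cap X^l_\sigma$, and the claim follows.

The case $T=Z_\infty$ shows that $O_\sigma$ is simply connected. It is not compact, being a non-empty open subset of the connected non-compact manifold $Z_\infty$. The set $P^j_\sigma\cap O_\sigma$ is a neighbourhood of infinity in $O_\sigma$, since its complement lies in $X^j_\sigma$. It is simply connected, and for large $j$ it misses any given compact subset of $O_\sigma$. So $O_\sigma$ is simply connected at infinity.

Finally,
\[
H_*(Z_\infty,O_\sigma)=\varinjlim_j H_*(Z_j,X^j_\sigma).
\]
By Lemma \ref{lem:handles}(3) and Proposition \ref{prop:double}(3), every map between consecutive terms of this direct system is zero. Hence the limit vanishes.
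\end{proof}

The sets $O_\sigma$ still carry the second homology of $Z$. We now remove it from all of them at once. Let $\overline Z=Z\cup(\Sigma\times[0,\infty])$, a compact manifold homeomorphic to $Z$ with interior $Z_\infty$.

Let $O=O_{\{1,\dots,m\}}$. By Proposition \ref{prop:limit} and Fact \ref{fact:end}, it has a closed neighbourhood of infinity $S^3\times[0,\infty)$. Put
\[
K=O\setminus\bigl(S^3\times(1,\infty)\bigr).
\]
This is a compact topological submanifold of $Z_\infty$, bounded by a bicollared $3$-sphere. It is a deformation retract of $O$, and it misses every $F_k$. For a manifold $T$ containing $K$ in its interior, write
\[
T^*=(T\setminus\Int K)\cup_{\partial K}B^4 .
\]

\begin{cor}\label{cor:star}
The compact manifold $\overline Z{}^*$ is contractible, and $O_\sigma^*$ is homeomorphic to $\R^4$ for every non-empty $\sigma$.
\end{cor}

\begin{proof}
Let $T$ be $\overline Z$ or $O_\sigma$. Then $T$ is simply connected. By van Kampen's theorem, $\pi_1(T)$ is the free product of $\pi_1(K)$ and $\pi_1(T\setminus\Int K)$. So the latter group is trivial, and $T^*$ is simply connected.

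By Proposition \ref{prop:limit}, the inclusions of $K$ and of $T$ in $\overline Z$ induce isomorphisms in homology. Hence $H_*(T,K)=0$, and excision gives $H_*(T^*,B^4)=0$. A simply connected acyclic manifold is contractible, so $T^*$ is contractible.

The manifold $O_\sigma^*$ agrees with $O_\sigma$ outside a compact set, so it is simply connected at infinity. Now apply Fact \ref{fact:R4}.
\end{proof}

\section{Theorem A}

\begin{thm}[Theorem A]\label{thm:A}
Let $\Delta$ be a compact contractible topological $4$-manifold. There are $m\geq2$ and pairwise disjoint closed subsets $F_1,\dots,F_m$ of $\Int\Delta$ such that:
\begin{enumerate}
\item for every non-empty $\sigma\subseteq\{1,\dots,m\}$, the set $\Int\Delta\setminus\bigcup_{k\in\sigma}F_k$ is homeomorphic to $\R^4$;
\item every point of $\partial\Delta$ has a neighbourhood in $\Delta$ which misses some $F_k$.
\end{enumerate}
\end{thm}

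\begin{proof}
By duality, $\Sigma=\partial\Delta$ is an integral homology sphere. By Fact \ref{fact:LW} it bounds a $2$-handlebody $Z$, to which we apply the preceding sections. By Corollary \ref{cor:star}, the manifold $\overline Z{}^*$ is compact and contractible, with boundary $\Sigma\times\{\infty\}$. By Fact \ref{fact:unique} we may assume that $\Delta=\overline Z{}^*$.

The sets $F_k$ of Section 5 miss $K$, so they are pairwise disjoint closed subsets of $\Int\Delta$. We have $\Int\Delta\setminus\bigcup_{k\in\sigma}F_k=O_\sigma^*$, so (1) follows from Corollary \ref{cor:star}.

Given $x\in\Sigma$, choose $k$ with $x\in\Int b_k$, and choose $t$ with $K\subseteq Z_t$. Then $b_k\times(t,\infty]$ is a neighbourhood of $(x,\infty)$ in $\Delta$. It misses $F_k$ by Lemma \ref{lem:limit}, which proves (2).
\end{proof}

\section{Theorem B}

We now pass to closed manifolds, under the following assumption.

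\begin{assumption}\label{assu:M}
$M$ is a closed topological $4$-manifold. It contains pairwise disjoint compact contractible $4$-dimensional submanifolds $\Delta_1,\dots,\Delta_s$, with bicollared boundaries, such that $W=M\setminus\bigcup_i\Int\Delta_i$ is smoothable.
\end{assumption}

\begin{thm}[Theorem B]\label{thm:B}
Under Assumption \ref{assu:M}, the manifold $M$ has a finite Euclidean good cover. It can be chosen to refine any open cover $\cV$ such that each $\Delta_i$ lies in a member of $\cV$.
\end{thm}

\begin{lem}\label{lem:collar}
Let $A$ be a topological manifold with boundary. The space obtained by attaching $\partial A\times[0,\infty)$ to $A$ along $\partial A\times\{0\}$ is homeomorphic to $\Int A$.
\end{lem}

\begin{proof}
By Brown's theorem \cite{Br}, there is a collar $\partial A\times[-1,0]$ of $\partial A=\partial A\times\{0\}$, which after shrinking we may take closed in $A$. Use a homeomorphism $[-1,0)\to[-1,\infty)$ on the collar and the identity elsewhere.
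\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:A} to each $\Delta_i$, obtaining sets $F_{i,k}$, and put
\[
B_{i,k}=\Int\Delta_i\setminus F_{i,k}.
\]
For fixed $i$ these open sets cover $\Int\Delta_i$, because there are at least two sets $F_{i,k}$ and they are disjoint.

Triangulate $W$ as a combinatorial manifold. For a simplex $\tau$, let $\St(\tau)$ be its open star in $W$, the union of the open simplices having $\tau$ as a face. It is the product of an open simplex with the open cone on the link of $\tau$. If $\tau\not\subseteq\partial W$, the link is a sphere and $\St(\tau)\cong\R^4$. If $\tau\subseteq\partial W$, the link is a ball and
\begin{equation}\label{eq:half}
\bigl(\St(\tau),\ \St(\tau)\cap\partial W\bigr)\cong\bigl(\R^3\times[0,\infty),\ \R^3\times\{0\}\bigr).
\end{equation}
An intersection of stars of vertices is the star of the simplex they span, or is empty if they span none.

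By Theorem \ref{thm:A}(2) and the Lebesgue number lemma, we may subdivide so that for every vertex $v\in\partial\Delta_i$ there is an index $k(v)$ such that $\St(v)\cap\partial\Delta_i$ misses the closure of $F_{i,k(v)}$. After a barycentric subdivision we may also assume that any simplex with all its vertices in $\partial W$ lies in $\partial W$. Define
\[
U_v=\begin{cases}
\St(v)&\text{if }v\notin\partial W,\\
\St(v)\cup B_{i,k(v)}&\text{if }v\in\partial\Delta_i.
\end{cases}
\]
These sets are open in $M$. This is clear except at the points of $\St(v)\cap\partial\Delta_i$, for $v\in\partial\Delta_i$. Such a point has a neighbourhood in $M$ which misses $F_{i,k(v)}$ and the other $\Delta_j$, and which meets $W$ inside $\St(v)$. This neighbourhood lies in $U_v$.

The sets $U_v$ and $B_{i,k}$ form a finite open cover of $M$. Let $I$ be a non-empty intersection of some of them. There are three cases.

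\emph{Case 1: one of the sets is some $B_{i,k}$.} Then $I\subseteq\Int\Delta_i$. Every member of the cover meets $\Int\Delta_i$ either in the empty set or in one of the sets $B_{i,l}$. So $I\cong\R^4$ by Theorem \ref{thm:A}(1).

\emph{Case 2: all the sets are of the form $U_v$, and the vertices do not all lie in a single $\partial\Delta_i$.} Then $I$ misses every $\Int\Delta_i$, so $I=\St(\tau)$ for the simplex $\tau$ spanned by the vertices. Since $\tau$ is connected, it is not contained in $\partial W$. Hence $I\cong\R^4$.

\emph{Case 3: all the sets are of the form $U_v$, and the vertices lie in $\partial\Delta_i$.} The set $J=I\cap\Int\Delta_i$ is homeomorphic to $\R^4$ by Theorem \ref{thm:A}(1). If the vertices span no simplex, then $I=J$. Otherwise they span a simplex $\tau\subseteq\partial\Delta_i$. The set $A=I\cap\Delta_i$ is open in $\Delta_i$, so it is a manifold with interior $J$ and boundary $\St(\tau)\cap\partial W$. The space $I$ is the union of its closed subsets $A$ and $\St(\tau)$. By \eqref{eq:half}, it is obtained from $A$ by attaching $\partial A\times[0,\infty)$. Lemma \ref{lem:collar} gives $I\cong J\cong\R^4$.

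For the last assertion, choose $V_i\in\cV$ containing $\Delta_i$. Take the triangulation so fine that the star of every vertex lies in a member of $\cV$, and the star of every vertex of $\partial\Delta_i$ lies in $V_i$. The cover then refines $\cV$.
\end{proof}

\section{Theorem C}

\begin{thm}[Theorem C]\label{thm:C}
Let $N$ be a closed connected smooth $4$-manifold and let $Y$ be a closed simply connected topological $4$-manifold. Every open cover of $N\#Y$ is refined by a finite Euclidean good cover. In particular this holds for every closed simply connected topological $4$-manifold, including $E_8$.
\end{thm}

By Fact \ref{fact:classification} we can write $Y=Z\cup_\Sigma\Delta$, where $Z$ is a $2$-handlebody and $\Delta$ is compact and contractible. To obtain fine covers we must make $\Delta$ small.

\begin{lem}\label{lem:chart}
There is a compact set $K\subseteq\Int Z$, with non-empty interior, such that $Y\setminus K\cong\R^4$.
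\end{lem}

\begin{proof}
The manifold $Z$ satisfies Assumption \ref{assu:Z}. Identify it with $\overline Z$ and take $K$ as in Section 5. By Corollary \ref{cor:star}, $Y^*=Z^*\cup_\Sigma\Delta$ is a union of two contractible manifolds along a homology sphere. So $Y^*$ is a simply connected homology $4$-sphere. Since $\partial K$ is bicollared, $Y\setminus K$ is homeomorphic to the complement of a point in $Y^*$. This complement is contractible and simply connected at infinity, and Fact \ref{fact:R4} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Once local orientations are fixed, a connected sum does not depend on the balls used to form it \cite{Qu,FNOP}. We may therefore form $M=N\#Y$ using smooth balls in $N$ and in $\Int K$. Then $M\setminus\Int\Delta=N\#Z$ is smooth. By Lemma \ref{lem:chart}, $\Delta$ lies in an open subset $U=Y\setminus K$ of $M$ homeomorphic to $\R^4$.

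Let $\cV$ be an open cover of $M$ and choose $V\in\cV$ meeting $U$. Some compactly supported homeomorphism of $U$ carries the compact set $\Delta$ into $U\cap V$. Extend it by the identity to a homeomorphism $\varphi$ of $M$. Then Assumption \ref{assu:M} holds with the single contractible piece $\varphi(\Delta)\subseteq V$, and Theorem \ref{thm:B} gives the required cover. The last assertion is the case $N=S^4$.
\end{proof}

\begin{cor}
For every closed connected topological $4$-manifold $M$ there is $q\geq 0$ such that $M\#q(S^2\times S^2)$ has arbitrarily fine finite Euclidean good covers.
\end{cor}

\begin{proof}
We use Fact \ref{fact:stable}. If $\ks(M)=0$, some stabilization of $M$ is smoothable, and we apply Theorem \ref{thm:C} with $Y=S^4$. Otherwise $N=M\#E_8\#p(S^2\times S^2)$ is smoothable for some $p$, and we apply it to $N\#(-E_8)\cong M\#(p+8)(S^2\times S^2)$.
\end{proof}

\begin{cor}
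Every finitely presented group is the fundamental group of a closed non-triangulable $4$-manifold with a finite Euclidean good cover. There is also a closed aspherical non-triangulable $4$-manifold with such a cover.
\end{cor}

\begin{proof}
Realize the group as $\pi_1(N)$, with $N$ a closed smooth $4$-manifold, and apply Theorem \ref{thm:C} to $N\#E_8$. This manifold has $\ks=1$, so it is not smoothable. It is therefore not triangulable: by the three-dimensional Poincar\'e conjecture every triangulation of a $4$-manifold is combinatorial, and piecewise linear $4$-manifolds are smoothable.

The aspherical non-triangulable manifold of Davis and Januszkiewicz \cite[\S5a]{DJ} is obtained from a polyhedral homology $4$-manifold by replacing the cone neighbourhood of each non-manifold point with a compact contractible manifold. It thus satisfies Assumption \ref{assu:M}, and Theorem \ref{thm:B} applies.
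\end{proof}

\end{document}
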